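\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Quantum Navier--Stokes equations with no-slip conditions]{Global existence for the quantum Navier--Stokes equations in bounded domains with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions of the compressible quantum Navier--Stokes equations in smooth bounded domains of $\R^2$ and $\R^3$, with the no-slip condition for the velocity and the Neumann condition for the density. The viscosity vanishes at vacuum, and the data are arbitrary finite-energy data. The existing large-data theory rests on the Bresch--Desjardins entropy, which is not controlled at a no-slip wall. We need neither this entropy nor the algebraic relation between the viscosities behind it, and we add no drag or cold pressure. The proof adapts a cut-off method of Bothe, Fischer, Pierre and Rolland, with a matrix-valued cut-off that degenerates only in the tangential directions. We also prove weak-strong uniqueness.
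\end{abstract}

\maketitle

\section{Introduction and Main Results}

This article is about the existence of global weak solutions for a viscous quantum fluid in a container. The density $\rho\ge0$ and the velocity $u$ obey the quantum Navier--Stokes system (QNS)
\begin{align}
&\pa_t\rho+\dv(\rho u)=0,\label{Q1}\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho^\gamma=\dv\big(\rho\,\bS(Du)\big)+2\kappa\rho\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho},\label{Q2}
\end{align}
for $t>0$ and $x\in\Om$. Here $Du$ is the symmetric part of $\nabla u$, and the basic example of a viscosity law is $\bS(D)=2\nu D+\lambda(\tr D)I$. The last term in \eqref{Q2} is the Bohm force. It equals $\kappa\dv(\rho\nabla^2\log\rho)$, so that QNS is also a Korteweg model with capillarity $\kappa/\rho$. A derivation from a kinetic equation is given in \cite{BM}.

At the wall we impose the usual conditions for a Korteweg fluid (see, e.g., \cite{Ko}), and we prescribe initial data:
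\begin{equation}\label{Q3}
u=0,\quad \pa_n\rho=0\quad\text{on }\pa\Om,\qquad (\rho,\rho u)|_{t=0}=(\rho^0,\rho^0u^0).
\end{equation}

\emph{We show that \eqref{Q1}--\eqref{Q3} has a global weak solution for all data of finite energy.}

The large-data theory for viscosities vanishing at vacuum goes back to the entropy of Bresch and Desjardins \cite{BD,BDL}. The results closest to ours are the following.
\begin{enumerate}[label=$(\roman*)$]
\item On the torus, J\"ungel \cite{J} solved QNS in a weak sense in which test functions are multiplied by $\rho$. Distributional solutions were then found in the presence of a singular cold pressure \cite{GL} or of drag forces \cite{VY1}.
\item Such additional terms were removed on the torus by Antonelli and Spirito \cite{AS1}, under restrictions on the parameters, and by Lacroix-Violet and Vasseur \cite{LV}. The whole space is treated in \cite{AHS}.
\item For $\kappa=0$, and for constant capillarity, there are corresponding results in domains without boundary \cite{VY2,LX,AS2}.
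\item Bounded domains were considered for $\kappa=0$ in \cite{BDG}. There a drag force is used, together with an extra boundary condition that suppresses the tangential derivatives of the density.
\end{enumerate}
All these works use the Bresch--Desjardins entropy. For the stress in \eqref{Q2}, this requires $\bS(D)=2\nu D$. We know of no earlier large-data global existence result for \eqref{Q1}--\eqref{Q3} in a bounded domain of dimension two or three.

Let us fix the notation. The set $\Om\subset\R^N$, $N\in\{2,3\}$, is a bounded domain with smooth boundary and outer normal $n$, and $Q_T=(0,T)\times\Om$. We choose a function $d\in C^\infty(\overline\Om)$ which is positive in $\Om$ and equals $\operatorname{dist}(\cdot,\pa\Om)$ near $\pa\Om$. We always write
\[
s=\sqrt\rho,\qquad \ell=\log\rho,\qquad Wu=\nabla u-Du,\qquad \Pi(\rho)=\frac{\rho^\gamma}{\gamma-1},
\]
where $(\nabla u)_{ij}=\pa_ju_i$. The energy is
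\[
E=\int_\Om\tfrac12\rho|u|^2+\Pi(\rho)+2\kappa|\nabla s|^2,
\]
and $E^0$ denotes its value at the data. Our assumptions are
\begin{equation}\label{hyp}
\left.\begin{array}{l}
\gamma>1,\quad\kappa>0,\\
\bS\text{ is a symmetric positive definite linear map on symmetric matrices},\\
\rho^0\ge0,\quad\sqrt{\rho^0}\in H^1(\Om)\cap L^{2\gamma}(\Om),\quad\sqrt{\rho^0}\,u^0\in L^2(\Om)^N.
\end{array}\right\}
\end{equation}
In the isotropic case, the second line means $\nu>0$ and $2\nu+N\lambda>0$.

\begin{theorem}\label{th1}
Assume \eqref{hyp}. There are $\rho\ge0$, $u$ and a symmetric matrix field $\bD$ on $Q_\infty$ which solve \eqref{Q1}--\eqref{Q3} in the following sense. All test functions have compact support in $[0,\infty)\times\overline\Om$.
\begin{enumerate}[label=$(\roman*)$]
\item We have $s\in L^\infty(0,\infty;H^1\cap L^{2\gamma})$, $su\in L^\infty(0,\infty;L^2)$, $\bD\in L^2(Q_\infty)$, and
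\begin{equation}\label{energy}
E(t)+\int_{Q_t}\bS(\bD):\bD\le E^0\qquad\text{for a.e. }t>0.
\end{equation}
\item For all $\varphi\in C^1$,
\begin{equation}\label{w1}
\int_{Q_\infty}\rho\,\pa_t\varphi+\rho u\cdot\nabla\varphi=-\int_\Om\rho^0\varphi(0).
\end{equation}
\item For all vector fields $\psi\in C^3$ vanishing on $\pa\Om$,
\begin{multline}\label{w2}
\int_{Q_\infty}\rho u\cdot\pa_t\psi+\big(\rho u\otimes u+\rho^\gamma I-s\,\bS(\bD)+4\kappa\nabla s\otimes\nabla s\big):\nabla\psi\\
+\kappa\int_{Q_\infty}\nabla\rho\cdot\nabla\dv\psi=-\int_\Om\rho^0u^0\cdot\psi(0).
\end{multline}
\item For all symmetric matrix fields $\Phi\in C^1$,
\begin{equation}\label{w3}
\int_{Q_\infty}\rho u\cdot\dv\Phi+s\,\bD:\Phi+2su\cdot\Phi\nabla s=0.
\end{equation}
\end{enumerate}
In addition, for every $T>0$,
\begin{equation}\label{reg}
s\in C([0,T];L^2(\Om)),\qquad\sqrt d\,\nabla^2s\in L^2(Q_T),\qquad d^{-1}\nabla d\cdot\nabla s\in L^2(Q_T).
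\end{equation}
\end{theorem}

A triple satisfying $(i)$--$(iv)$ is called a \emph{finite-energy weak solution}. Identity \eqref{w3} gives a meaning to $\bD=\sqrt\rho\,Du$. Since $\Phi$ need not vanish on $\pa\Om$, it also says that $\rho u$ has zero trace. The Neumann condition is contained in \eqref{w2}, since $\dv\psi$ need not vanish on $\pa\Om$, and again in the last bound of \eqref{reg}.

Here is the idea of the proof. The energy gives no compactness for $\nabla s$. On the torus, compactness comes from the evolution of $\int\rho|u+2\nu\nabla\ell|^2$, whose cross term is computed by testing \eqref{Q2} with $\nabla\ell$. At a wall this produces the integral
\[
\int_{\pa\Om}\bS(Du)n\cdot\nabla\rho.
\]
It pairs the wall shear stress with the tangential gradient of the density, and the available estimates do not control it.

Bothe, Fischer, Pierre and Rolland \cite{BFPR} met an obstruction of this kind for the Nernst--Planck--Poisson system. They kept the energy estimate global and inserted a cut-off function only in the second estimate, where a cross term is integrated by parts. They carried this out on a more regular nonlinear approximation with the same energy structure. We take over this strategy.

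A compactly supported cut-off is not enough for QNS, because both conditions in \eqref{Q3} could be lost in a boundary layer. We use instead the matrix
\begin{equation}\label{A}
A=\nabla d\otimes\nabla d+d\,I.
\end{equation}
On the wall, $A$ annihilates tangent vectors, while $\nabla\ell$ has no normal component. Hence $A\nabla\ell$ is an admissible test function. Two computations make it useful. The convective terms are bounded from above by means of $Du$ and $u$ alone, because $A$ is symmetric and nonnegative (Lemma~\ref{conv}). The Bohm term is coercive up to the boundary, by a Hardy inequality in the normal direction (Lemma~\ref{ineq}). The viscous term is then absorbed, whatever $\bS$ is.

Our second result confirms that the boundary conditions are encoded strongly enough to single out classical solutions.

\begin{theorem}\label{th2}
Assume \eqref{hyp} and let $(\rho,u,\bD)$ be a finite-energy weak solution. Let $(r,U)\in C^3(\overline{Q_T})$ solve \eqref{Q1}--\eqref{Q2}, with $r>0$ in $\overline{Q_T}$ and $U=0$, $\pa_nr=0$ on $\pa\Om$. Set
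\[
\mathcal E=\int_\Om\tfrac12\rho|u-U|^2+\tfrac\kappa2|2\nabla s-s\nabla\log r|^2+\Pi(\rho)-\Pi(r)-\Pi'(r)(\rho-r),
\]
and let $\mathcal E^0$ be its value at the initial data. Then, for a.e.\ $t\in(0,T)$,
\[
\mathcal E(t)\le\mathcal E^0\exp\Big(C\int_0^t\|\nabla U\|_{L^\infty(\Om)}\Big),
\]
with $C=C(\gamma,\kappa,\bS)$. In particular, the two solutions coincide if their data do.
\end{theorem}

\begin{remark}
Our second estimate is not uniform as $\kappa\to0$, and it uses the form $\kappa/\rho$ of the capillarity. We therefore do not solve the no-slip problem for $\kappa=0$ or for constant capillarity. We also make no claim about uniqueness among weak solutions.
\end{remark}

\section{An approximate system.}

We look for approximate solutions which satisfy the energy inequality and may also be tested with $A\nabla\ell$. For this purpose we confine the density by a singular potential, as in phase-field models, and let it relax along the gradient of the energy. The relaxation contains the term $\sqrt\rho\,\Delta\sqrt\rho$ of Li and Xin \cite{LX}. We also use a cubic drag, as in \cite{VY1}.

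Let $b\in C^\infty([0,2))$ be convex, with $b=0$ on $[0,1]$ and $b(y)\to\infty$ as $y\to2$. For $\ep\in(0,1)$ and $\rho\in I_\ep:=(\ep^2/4,2/\ep)$, put
\[
\Pi_\ep(\rho)=\Pi(\rho)+b(\ep\rho^{-1/2})+b(\ep\rho),\qquad F(s)=\Pi_\ep(s^2).
\]
Both $\Pi_\ep$ and $F$ are convex, and $\Pi_\ep=\Pi$ on $[\ep^2,1/\ep]$. The derivative $\Pi_\ep'$ tends to $-\infty$ and $+\infty$ at the two ends of $I_\ep$. The approximate system is
\begin{align}
&\pa_t\rho+\dv(\rho u)=-\ep\rho\mu,\qquad\mu=\Pi_\ep'(\rho)-2\kappa\frac{\Delta s}{s},\label{a1}\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\rho\nabla\mu+\ep\rho\big(\tfrac12\mu+|u|^2\big)u=\dv\big(\rho\,\bS(Du)\big),\label{a2}
\end{align}
with $u=0$ and $\pa_ns=0$ on $\pa\Om$. Equation \eqref{a1} is a semilinear heat equation for $s$:
\begin{equation}\label{as}
\pa_ts+u\cdot\nabla s+\tfrac12s\dv u=-\tfrac\ep2s\mu=\ep\kappa\Delta s-\tfrac\ep4F'(s).
\end{equation}
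Equation \eqref{a2} is understood as
\begin{equation}\label{aw}
\langle\pa_t(\rho u),\phi\rangle=\int_\Om\big(\rho u\otimes u-\rho\,\bS(Du)\big):\nabla\phi+\mu\dv(\rho\phi)-\ep\rho\big(\tfrac12\mu+|u|^2\big)u\cdot\phi
\end{equation}
for $\phi\in H_0^1(\Om)^N$. If $s\in H^2(\Om)$ and $\inf s>0$, the two forms of the Bohm force give, by density,
\begin{equation}\label{bohm}
-2\int_\Om\frac{\Delta s}s\dv(\rho\phi)=-\int_\Om\rho\nabla^2\ell:\nabla\phi,\qquad\phi\in H^1_0(\Om)^N.
\end{equation}

To define the data, truncate $\sqrt{\rho^0}$ at the levels $\ep$ and $\ep^{-1/2}$, and apply the Neumann heat semigroup for a time $\ep$. The result $s_\ep^0$ is smooth, takes values in $[\ep,\ep^{-1/2}]$, and tends to $\sqrt{\rho^0}$ in $H^1\cap L^{2\gamma}$. Next choose $u^0_\ep\in C_c^\infty(\Om)^N$ with $s_\ep^0u_\ep^0\to\sqrt{\rho^0}u^0$ in $L^2$. If $E_\ep$ denotes the energy with $\Pi_\ep$ in place of $\Pi$, then $E_\ep(0)\to E^0$.

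We use the spaces
\[
\mathcal V=L^2(0,T;H_0^1)\cap L^4(Q_T),\qquad\mathcal V'=L^2(0,T;H^{-1})+L^{4/3}(Q_T).
\]
Unless stated otherwise, $C$ may depend on $T$ and on the data, but not on $\ep$.

\begin{lemma}\label{exist}
System \eqref{a1}--\eqref{a2} has a global solution with data $(s_\ep^0,u_\ep^0)$ such that $\rho\in I_\ep$ a.e.\ and, for every $T>0$,
\begin{gather*}
s\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad\nabla s\in L^4(Q_T),\qquad\Pi_\ep'(\rho)\in L^2(Q_T),\\
u,\ \rho u\in\mathcal V,\qquad\pa_t(\rho u)\in\mathcal V'.
\end{gather*}
It satisfies
\begin{gather}
E_\ep(t)+\int_{Q_t}\rho\,\bS(Du):Du+\ep\rho\big(\mu^2+|u|^4\big)\le E_\ep(0)\quad\text{for a.e. }t,\label{ae}\\
\ep\int_{Q_T}\rho|\nabla\ell|^4\le C.\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_1\subset X_2\subset\cdots\subset C_c^\infty(\Om)^N$ be finite-dimensional spaces which contain $u_\ep^0$ and whose union is dense in $H^1_0$. We first solve \eqref{as} together with \eqref{aw} for $u(t),\phi\in X_m$.

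Take as unknowns $s$ and the functional $z:\phi\mapsto\int\rho u\cdot\phi$ on $X_m$. They determine $u$, since $\rho>\ep^2/4$. Let $Y\subset H^{7/4}(\Om)\subset C(\overline\Om)$ be the domain of $(1-\Delta)^{7/8}$ with Neumann conditions. After integration by parts, the right-hand side of \eqref{aw} involves only $s$, $\nabla s$ and $u$. The system thus has the form
\[
\pa_t(s,z)=(\ep\kappa\Delta s,0)+G(s,z),
\]
where $G$ takes values in $L^2\times X_m^*$. The map $G$ is Lipschitz on bounded subsets of $Y\times X_m^*$ on which $\rho$ ranges in a compact subset of $I_\ep$. By the contraction argument for semilinear parabolic equations \cite[Section~3.3]{He}, there is a local solution, with $s\in C^1(L^2)\cap C(H^2)$ for $t>0$. It can be continued as long as it stays in such a set.

Take $\phi=u$ in \eqref{aw} and multiply \eqref{a1} by $\mu-\frac12|u|^2$. The terms $\frac\ep2\rho\mu|u|^2$ cancel, and we obtain \eqref{ae} with equality. Hence $u$ is bounded in $X_m$, and so is $\|\dv u\|_{L^\infty}$. As $F'$ blows up at the endpoints, constants close to these endpoints are sub- and supersolutions of \eqref{as}. Therefore $\rho$ stays in a compact subset of $I_\ep$, which depends on $m$ and $\ep$. The lower order terms of \eqref{as} are now bounded in $L^2(\Om)$, so $s$ is bounded in $Y$ on finite time intervals. The solution is global.

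Expanding the square and using the Neumann condition, we find
\begin{equation}\label{square}
\int_\Om\rho\mu^2=\int_\Om\big|\tfrac12F'(s)-2\kappa\Delta s\big|^2=\int_\Om\tfrac14F'(s)^2+2\kappa F''(s)|\nabla s|^2+4\kappa^2|\Delta s|^2.
\end{equation}
All three terms are nonnegative. Together with \eqref{ae} and Lemma~\ref{ineq}\,$(i)$, this gives \eqref{a4}.

Now fix $\ep$ and let $m\to\infty$. By \eqref{ae}, \eqref{a4}, \eqref{square}, Korn's inequality and \eqref{as}, the functions $s_m$, $\nabla s_m$, $\Pi_\ep'(\rho_m)$, $u_m$ and $\rho_mu_m$ are bounded in the spaces listed in the lemma. Along a subsequence, $s_m\to s$ in $L^2(0,T;H^1)$ and a.e. Since $\Pi_\ep'(\rho_m)$ is bounded in $L^2$, Fatou's lemma gives $\rho\in I_\ep$ a.e. Thus $\mu_m\rightharpoonup\mu$ in $L^2(Q_T)$, with $\mu$ as in \eqref{a1}.

For fixed $\phi\in X_j$, the derivative of $\int\rho_mu_m\cdot\phi$ is bounded in $L^{4/3}(0,T)$. So, along a subsequence, $\rho_mu_m(t)$ converges weakly in $L^2(\Om)$, uniformly in $t\le T$. The bound in $L^2(0,T;H^1)$ makes the convergence strong in $L^2(Q_T)$. Consequently $u_m$ and $\nabla s_m$ converge in $L^q(Q_T)$ for all $q<4$, which suffices to pass to the limit in every term. The right-hand side of \eqref{aw} defines an element of $\mathcal V'$, so the equation extends to all test functions. The inequalities follow by lower semicontinuity, and a diagonal argument covers all $T$.
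\end{proof}

The next estimate takes the place of the Bresch--Desjardins entropy.

\begin{lemma}\label{key}
The solutions of Lemma~\ref{exist} satisfy
\begin{equation}\label{keyest}
\int_{Q_T}d\,\rho\big(|\nabla^2\ell|^2+|\nabla u|^2\big)+d\,|\nabla^2s|^2+\frac{|\nabla d\cdot\nabla s|^2}{d^2}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=A\nabla\ell$, and let $\mathcal G$ and $\mathcal I$ be as in Lemma~\ref{ineq}. Then $\phi\in\mathcal V$, and $\pa_t\phi=A\nabla\pa_t\ell\in\mathcal V'$ because
\[
\pa_t\ell=-\dv u-u\cdot\nabla\ell-\ep\mu\in L^2(Q_T).
\]
By the product rule \eqref{product} of the Appendix, \eqref{aw} and \eqref{bohm},
\[
\frac{d}{dt}\int_\Om\rho u\cdot\phi+\kappa\int_\Om\rho\nabla^2\ell:\nabla\phi=J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&=\int_\Om\rho u\otimes u:\nabla\phi+(\dv u+u\cdot\nabla\ell)\dv(\rho Au),\\
J_2&=\int_\Om\Pi_\ep'(\rho)\dv(A\nabla\rho),\qquad J_3=-\int_\Om\rho\,\bS(Du):\nabla\phi,\\
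J_4&=\ep\int_\Om\mu\dv(\rho Au)-\rho\big(\tfrac12\mu+|u|^2\big)u\cdot\phi.
\end{align*}

Lemma~\ref{conv} gives $J_1\le-\int d\,\rho|Wu|^2+C\int\rho(|Du|^2+|u|^2)$.

To treat $J_2$, truncate $\Pi_\ep'$ at the levels $\pm k$. This yields a nondecreasing Lipschitz function $g_k$. Since $A\nabla\rho\in H^1_0$,
\[
\int_\Om g_k(\rho)\dv(A\nabla\rho)=-\int_\Om g_k'(\rho)A\nabla\rho\cdot\nabla\rho\le0.
\]
As $\Pi'_\ep(\rho)\in L^2$, we may let $k\to\infty$ and obtain $J_2\le0$.

By Young's inequality and Lemma~\ref{ineq}\,$(ii)$, we have $J_3\le\frac\kappa8(\mathcal G+\mathcal I)+C\int\rho|Du|^2$.

Finally, the symmetry of $A$ gives $\dv(\rho Au)=\rho(A:Du+u\cdot\dv A+u\cdot\phi)$. Since $|\phi|\le C|\nabla\ell|$,
\[
J_4\le C\int_\Om\rho\big(|Du|^2+|u|^2\big)+C\ep\int_\Om\rho\big(\mu^2+|u|^4+|\nabla\ell|^4\big).
\]

We now use Lemma~\ref{ineq}\,$(iii)$ and integrate in time. The energy bounds $\mathcal I$ and $|\int\rho u\cdot\phi|$ uniformly in $t$. The remaining terms are controlled by \eqref{ae} and \eqref{a4}. Hence
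\[
\int_0^T\mathcal G\,dt+\int_{Q_T}d\,\rho|Wu|^2\le C,
\]
and \eqref{keyest} follows from \eqref{ae} and Lemma~\ref{ineq}\,$(ii)$.
\end{proof}

\section{Proof of Theorem \ref{th1}.}

Let $(\rho_\ep,u_\ep)$ be given by Lemma~\ref{exist}, and set
\[
\bD_\ep=s_\ep Du_\ep,\qquad\bT_\ep=\bS(\bD_\ep)+\kappa s_\ep\nabla^2\ell_\ep.
\]
We let $\ep\to0$ along subsequences, chosen diagonally for all $T>0$ and all smooth subdomains $\omega\Subset\Om$. By \eqref{ae} and \eqref{keyest}, we may assume that
\[
\bD_\ep\rightharpoonup\bD\ \text{ in }L^2(Q_T),\qquad\bT_\ep\rightharpoonup\bT\ \text{ in }L^2((0,T)\times\omega),
\]
and that $s_\ep u_\ep\rightharpoonup\Lambda$ weakly-$*$ in $L^\infty(0,T;L^2)$.

\medskip\noindent\textbf{Step 1: convergence of the density.}
By \eqref{as},
\[
\pa_ts_\ep=-\dv(s_\ep u_\ep)+\tfrac12\tr\bD_\ep-\tfrac\ep2s_\ep\mu_\ep
\]
is bounded in $L^2(0,T;H^{-1})$. Also, $s_\ep$ is bounded in $L^\infty(0,T;H^1(\Om))$ and in $L^2(0,T;H^2(\omega))$. By the Aubin--Lions--Simon lemma, $s_\ep\to s$ in $C([0,T];L^2(\Om))$, in $L^2(0,T;H^1(\omega))$ and a.e. Applying \eqref{layer} to $\nabla s_\ep$ and using \eqref{keyest}, we get
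\[
\int_0^T\!\!\int_{\{d<\delta\}}|\nabla s_\ep|^2\le C\delta|\log\delta|.
\]
Thus the convergence holds up to the boundary:
\begin{equation}\label{strong}
\nabla s_\ep\to\nabla s\quad\text{in }L^2(Q_T).
\end{equation}
Property \eqref{reg} follows from \eqref{keyest}. Since $\rho_\ep\nabla^2\ell_\ep=\nabla^2\rho_\ep-4\nabla s_\ep\otimes\nabla s_\ep$, we also obtain, with $\rho=s^2$,
\begin{equation}\label{T}
s\,\bT=s\,\bS(\bD)+\kappa\big(\nabla^2\rho-4\nabla s\otimes\nabla s\big)\quad\text{in }\mathcal D'(Q_T).
\end{equation}

\medskip\noindent\textbf{Step 2: convergence of the velocity away from vacuum.}
We use test functions depending on the density, an idea from \cite{BDL}. Related truncation arguments appear in \cite{LV,AS2}.

Let $\beta\in C_c^\infty(0,\infty)$ and $\psi\in C_c^\infty([0,T)\times\Om)^N$, and take $\ep$ so small that $\Pi_\ep=\Pi$ near the support of $\beta$. The function $\beta(\rho_\ep)\psi$ lies in $\mathcal V$, and its time derivative lies in $L^2(Q_T)$. We insert it in \eqref{aw} and use \eqref{product}, \eqref{a1} and \eqref{bohm}. Dropping the index $\ep$ on the left-hand side, also for the data, we find
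\begin{multline}\label{trunc}
\int_{Q_T}\beta(\rho)\Big(\rho u\cdot\pa_t\psi+(\rho u\otimes u-s\,\bT):\nabla\psi\Big)+P_\beta(\rho)\dv\psi\\
-\int_{Q_T}\rho\beta'(\rho)\big(su\tr\bD+2\,\bT\nabla s\big)\cdot\psi+\int_\Om\beta(\rho^0)\rho^0u^0\cdot\psi(0)=\int_{Q_T}R_\ep\cdot\psi.
\end{multline}
Here $P_\beta(\rho)=\int_0^\rho\beta(y)\gamma y^{\gamma-1}dy$ and $|R_\ep|\le C_\beta\,\ep\rho_\ep(|\mu_\ep||u_\ep|+|u_\ep|^3)$. H\"older's inequality and \eqref{ae} give $\|R_\ep\|_{L^1(Q_T)}\le C_\beta\,\ep^{1/4}$.

Put $z_\ep=\beta(\rho_\ep)\rho_\ep u_\ep$. By \eqref{trunc}, $\pa_tz_\ep$ is bounded in $L^1(0,T;H^{-3}(\omega))$. Moreover,
\[
|\nabla z_\ep|\le C_\beta\big(s_\ep|\nabla u_\ep|+|s_\ep u_\ep||\nabla s_\ep|\big).
\]
By \eqref{keyest}, $s_\ep\nabla u_\ep$ is bounded in $L^2((0,T)\times\omega)$ and $\nabla s_\ep$ in $L^2(0,T;L^6(\omega))$. So $z_\ep$ is bounded in $L^2(0,T;W^{1,3/2}(\omega))$. As $W^{1,3/2}(\omega)$ embeds compactly in $L^2(\omega)$, the family $z_\ep$ is relatively compact in $L^2((0,T)\times\omega)$.

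This holds for every $\beta$. A diagonal argument yields a function $u$ such that $u_\ep\to u$ a.e.\ on $\{\rho>0\}$. We set $u=0$ elsewhere. Then $\Lambda=su$ on $\{\rho>0\}$, and
\begin{equation}\label{ustrong}
\beta(\rho_\ep)u_\ep\to\beta(\rho)u\quad\text{in }L^2((0,T)\times\omega)\quad\text{for all }\beta\in C_c^\infty(0,\infty).
\end{equation}

\medskip\noindent\textbf{Step 3: the momentum equation in the interior.}
Fix $\beta$. By \eqref{strong} and \eqref{ustrong}, each product in \eqref{trunc} contains at most one factor which converges only weakly in $L^2$, namely $\bD_\ep$ or $\bT_\ep$. Hence the limit $(\rho,u,\bD,\bT)$ satisfies \eqref{trunc} with right-hand side zero.

In this limit identity we take $\beta=\beta_j$, where $0\le\beta_j\le1$, $\beta_j=1$ on $[1/j,j]$ and $|y\beta_j'(y)|\le C$. Then $\rho\beta_j'(\rho)\to0$ everywhere, and $su\tr\bD+2\,\bT\nabla s$ is integrable on the support of $\psi$. So the term containing $\beta_j'$ tends to zero by dominated convergence. The other terms converge for the same reason; note that $P_{\beta_j}(\rho)\to\rho^\gamma$ and $0\le P_{\beta_j}(\rho)\le\rho^\gamma$. With \eqref{T}, this proves \eqref{w2} when $\psi$ vanishes near $\pa\Om$.

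\medskip\noindent\textbf{Step 4: boundary conditions and energy inequality.}
Let $\psi$ be as in $(iii)$, and write $\psi=d\,h$ with $h\in C^2$. Choose a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[
\eta_\delta(y)=y\chi(y/\delta),\qquad\psi_\delta=\eta_\delta(d)\,h.
\]
Step 3 applies to $\psi_\delta$, and $\psi_\delta=\psi$ on $\{d\ge2\delta\}$. The functions $\pa_t\psi_\delta$ and $\nabla\psi_\delta$ are uniformly bounded, while
\[
\nabla\dv\psi_\delta=\eta_\delta''(d)\,(h\cdot\nabla d)\,\nabla d+O(1),\qquad|\eta_\delta''(d)|\le C/d.
\]
By \eqref{reg}, the function $d^{-1}\nabla d\cdot\nabla\rho=2s\,d^{-1}\nabla d\cdot\nabla s$ is integrable on $Q_T$. Dominated convergence as $\delta\to0$ now gives \eqref{w2} for $\psi$.

Next, $\rho_\ep u_\ep\rightharpoonup s\Lambda=\rho u$ in $L^1(Q_T)$ and $\|\ep\rho_\ep\mu_\ep\|_{L^1(Q_T)}\le C\ep^{1/2}$. So \eqref{w1} follows from \eqref{a1}.

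Since $\rho_\ep u_\ep\in L^2(0,T;H_0^1)$, the approximate solutions satisfy \eqref{w3}. By \eqref{strong}, we may pass to the limit, with $\Lambda$ in place of $su$ in the last term. But $\nabla s=0$ a.e.\ on $\{s=0\}$, so $\Lambda\cdot\Phi\nabla s=su\cdot\Phi\nabla s$. This proves \eqref{w3}.

Finally, multiply \eqref{ae} by a nonnegative test function of time and integrate. Using $\Pi_\ep\ge\Pi$, $|su|\le|\Lambda|$ and lower semicontinuity, we obtain \eqref{energy}, and with it $(i)$. \qed

\section{Proof of Theorem \ref{th2}.}

We use the relative energy method, developed for Korteweg fluids in \cite{GLT,BGL}. The task is to check that the boundary terms vanish. Put
\[
D_t=\pa_t+U\cdot\nabla,\qquad w=\nabla\log r,\qquad\Phi=\bS(DU),\qquad q=2\nabla s-sw,
\]
and $M=\Pi'(r)-\kappa(\dv w+\frac12|w|^2)$. The classical solution satisfies
\begin{equation}\label{cl}
D_tU=-\nabla M+\dv\Phi+\Phi w,\qquad D_tw=-\nabla\dv U-(\nabla U)^Tw.
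\end{equation}
Since $w\cdot n=0$ on $\pa\Om$, an integration by parts gives
\[
\mathcal E=E-\int_\Om\rho u\cdot U+\int_\Om\rho\big(\tfrac12|U|^2-M\big)+\int_\Om r^\gamma.
\]
We use \eqref{energy}, test \eqref{w2} with $U$, and test \eqref{w1} with $\frac12|U|^2-M$, after the usual cut-off in time. With the first equation in \eqref{cl}, this yields
\[
\mathcal E(t)\le\mathcal E^0+\int_0^t(K_1+K_2+\kappa K_3+K_4)\quad\text{for a.e. }t,
\]
where
\begin{align*}
K_1&=-\int_\Om\rho(u-U)\otimes(u-U):\nabla U,\\
K_2&=\int_\Om\pa_tr^\gamma-\rho D_t\Pi'(r)-\rho^\gamma\dv U,\\
K_3&=\int_\Om\rho D_t\big(\dv w+\tfrac12|w|^2\big)-\nabla\rho\cdot\nabla\dv U-4\nabla s\otimes\nabla s:\nabla U,\\
K_4&=-\int_\Om\bS(\bD):(\bD-sDU)+\rho(u-U)\cdot(\dv\Phi+\Phi w).
\end{align*}

The continuity equation for $r$ gives
\[
K_2=-(\gamma-1)\int_\Om\big(\Pi(\rho)-\Pi(r)-\Pi'(r)(\rho-r)\big)\dv U.
\]

For $K_3$, we write
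\[
D_t\dv w=\dv(D_tw)-\dv(w\cdot\nabla U)+w\cdot\nabla\dv U.
\]
On $\pa\Om$ we have $D_tw\cdot n=\pa_tw\cdot n=0$. Also $w\cdot\nabla U=0$ there, because $w$ is tangent and $U=0$. So the two divergences can be integrated by parts without boundary terms, and
\[
\int_\Om\rho D_t\big(\dv w+\tfrac12|w|^2\big)=\int_\Om(\rho w-\nabla\rho)\cdot D_tw+\nabla\rho\cdot(w\cdot\nabla U)+\rho w\cdot\nabla\dv U.
\]
After inserting the second equation in \eqref{cl}, the terms with $\nabla\dv U$ in $K_3$ cancel. What remains is
\[
K_3=-\int_\Om q\otimes q:\nabla U.
\]

For $K_4$, we use \eqref{w3} and the same identity for the triple $(\rho,U,sDU)$, which holds because $U=0$ on $\pa\Om$. We obtain
\[
K_4=-\int_\Om\bS(\bD-sDU):(\bD-sDU)+\int_\Om s(u-U)\cdot\Phi q.
\]

Each of the four terms is thus at most $C\|\nabla U\|_{L^\infty}\mathcal E$, and Gronwall's lemma finishes the proof. \qed

\section{Appendix}

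We first recall the standard facts used above.

If $v_1,v_2\in\mathcal V$ have time derivatives in $\mathcal V'$, then $v_1,v_2\in C([0,T];L^2)$, their scalar product is absolutely continuous, and
\begin{equation}\label{product}
\frac d{dt}\int_\Om v_1\cdot v_2=\langle\pa_tv_1,v_2\rangle+\langle\pa_tv_2,v_1\rangle;
\end{equation}
see \cite[Chapter~IV]{GGZ}.

The Aubin--Lions--Simon lemma \cite[Corollary~4]{Si} concerns Banach spaces $B_0\subset B\subset B_1$, the first embedding being compact. A bounded family in $L^p(0,T;B_0)$, $p<\infty$, with derivatives bounded in $L^1(0,T;B_1)$, is relatively compact in $L^p(0,T;B)$. A bounded family in $L^\infty(0,T;B_0)$, with derivatives bounded in $L^2(0,T;B_1)$, is relatively compact in $C([0,T];B)$.

In a collar $\{d<\delta_0\}$, the operator $\nabla d\cdot\nabla$ is the derivative along normal lines. The one-dimensional Hardy inequality on these lines gives
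\begin{equation}\label{hardy}
\int_\Om\frac{g^2}{d^2}\le C\int_\Om|\nabla d\cdot\nabla g|^2+g^2,\qquad g\in H^1_0(\Om).
\end{equation}
On the same lines, $(\int_y^{\delta_0}|g'|)^2\le\log(\delta_0/y)\int_0^{\delta_0}\tau|g'(\tau)|^2d\tau$. Hence, for small $\delta$,
\begin{equation}\label{layer}
\int_{\{d<\delta\}}g^2\le C\delta|\log\delta|\int_\Om g^2+d\,|\nabla g|^2,\qquad g\in H^1(\Om).
\end{equation}

The following lemma contains weighted versions of inequalities used on the torus in \cite{J,VY1}.

\begin{lemma}\label{ineq}
Let $s\in H^2(\Om)$ with $\inf s>0$ and $\pa_ns=0$ on $\pa\Om$. Put $f=\nabla d\cdot\nabla\ell$, $\phi=A\nabla\ell$ and
\[
\mathcal I=\int_\Om\rho|\nabla\ell|^2,\qquad\mathcal G=\int_\Om\rho\big(|\nabla f|^2+d\,|\nabla^2\ell|^2\big).
\]
Then $\phi\in H_0^1(\Om)^N$. With $C$ depending only on $\Om$ and $d$, we have
\begin{enumerate}[label=$(\roman*)$]
\item $\displaystyle\int_\Om\rho|\nabla\ell|^4\le C\int_\Om|\Delta s|^2+s^2$;
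\item $\displaystyle\int_\Om\rho|\nabla\phi|^2+d\,|\nabla^2s|^2+d^{-2}|\nabla d\cdot\nabla s|^2\le C(\mathcal G+\mathcal I)$;
\item $\displaystyle\int_\Om\rho\nabla^2\ell:\nabla\phi\ge\tfrac14\mathcal G-C\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Neumann condition gives $f\in H_0^1$, and therefore $\phi=f\nabla d+d\nabla\ell\in H_0^1$. The integrations by parts below are justified because $s\in L^\infty$ and $\nabla\ell\in H^1\subset L^6$.

For $(i)$, we compute
\[
\int_\Om\frac{|\nabla s|^4}{s^2}=\int_\Om\frac1s\dv\big(|\nabla s|^2\nabla s\big)\le C\Big(\int_\Om\frac{|\nabla s|^4}{s^2}\Big)^{1/2}\|\nabla^2s\|_{L^2},
\]
and use $H^2$ regularity for the Neumann Laplacian.

For $(ii)$, the relation $\rho f=\nabla d\cdot\nabla\rho$ gives
\[
\int_\Om\rho f^4=-\int_\Om\rho\big(3f^2\nabla d\cdot\nabla f+f^3\Delta d\big).
\]
By the Cauchy--Schwarz inequality, $\int\rho f^4\le C(\mathcal G+\mathcal I)$. The function $g=sf=2\nabla d\cdot\nabla s$ lies in $H_0^1$ and satisfies
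\[
\nabla d\cdot\nabla g=s\big(\nabla d\cdot\nabla f+\tfrac12f^2\big).
\]
So \eqref{hardy} yields
\begin{equation}\label{H}
\int_\Om\frac{\rho f^2}{d^2}\le C(\mathcal G+\mathcal I).
\end{equation}
Next,
\begin{align*}
\int_\Om d\,\rho|\nabla\ell|^4&=-\int_\Om\rho\dv\big(d\,|\nabla\ell|^2\nabla\ell\big)\\
&\le C\Big(\int_\Om d\,\rho|\nabla\ell|^4\Big)^{1/2}\Big(\int_\Om d\,\rho|\nabla^2\ell|^2+\frac{\rho f^2}d\Big)^{1/2}.
\end{align*}
Since $\nabla^2s=s(\frac12\nabla^2\ell+\frac14\nabla\ell\otimes\nabla\ell)$, this and \eqref{H} bound $\int d\,|\nabla^2s|^2$. The bound for $\nabla\phi$ follows from
\begin{equation}\label{gradphi}
\nabla\phi=\nabla d\otimes\nabla f+f\nabla^2d+\nabla\ell\otimes\nabla d+d\,\nabla^2\ell.
\end{equation}

For $(iii)$, we combine \eqref{gradphi} with $\nabla^2\ell\,\nabla d=\nabla f-\nabla^2d\,\nabla\ell$ to get
\begin{align*}
\nabla^2\ell:\nabla\phi&=(\nabla f-\nabla^2d\,\nabla\ell)\cdot(\nabla f+\nabla\ell)+f\,\nabla^2\ell:\nabla^2d+d\,|\nabla^2\ell|^2\\
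&\ge\tfrac12|\nabla f|^2+\tfrac12d\,|\nabla^2\ell|^2-C|\nabla\ell|^2-Cf^2/d.
\end{align*}
By \eqref{H}, $\int\rho f^2/d\le C\mathcal I^{1/2}(\mathcal G+\mathcal I)^{1/2}$. Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{conv}
For $u\in H_0^1(\Om)^N$, $\ell\in H^2(\Om)$ and $\rho=e^\ell$,
\begin{multline*}
\int_\Om\rho u\otimes u:\nabla(A\nabla\ell)+(\dv u+u\cdot\nabla\ell)\dv(\rho Au)\\
\le-\int_\Om d\,\rho|Wu|^2+C\int_\Om\rho\big(|Du|^2+|u|^2\big),
\end{multline*}
where $C$ depends only on $\|A\|_{C^2}$.
\end{lemma}

\begin{proof}
Both sides are continuous on $H_0^1\times H^2$, so we may assume that $u\in C_c^\infty(\Om)^N$ and that $\ell$ is smooth. We sum over repeated indices. After integrating the second term by parts, the terms containing $\nabla^2\ell$ cancel. The left-hand side becomes
\[
\int_\Om u_ku_j\,\pa_jA_{ik}\,\pa_i\rho-A_{ik}u_k\,\pa_j(\rho\,\pa_iu_j).
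\]
Integrate by parts again, in $x_i$ for the first term and in $x_j$ for the second. The two terms $\rho u_k\,\pa_iu_j\,\pa_jA_{ik}$ cancel, and we are left with
\[
\int_\Om\rho\Big(\tr\big(A(\nabla u)^2\big)-u_j\,\pa_jA_{ik}\,\pa_iu_k-u_ju_k\,\pa_i\pa_jA_{ik}\Big).
\]
As $A$ is symmetric, the middle term involves only $Du$. Write $\nabla u=D+W$ with $D=Du$ and $W=Wu$. The matrix $DW+WD$ is antisymmetric, and $A\ge d\,I$. Hence
\[
\tr\big(A(\nabla u)^2\big)=\tr(AD^2)-\tr(W^TAW)\le C|D|^2-d\,|W|^2,
\]
which proves the lemma.
\end{proof}

\end{document}
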